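# Exact criteria for unique ergodicity and unique mixing on Yang–Baxter Fock spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crismale, Fidaleo and Lu proved that the shift on the Fock C\*-algebra of a Yang–Baxter operator $T$ is uniquely mixing under three hypotheses: the Hecke relation, a uniform norm bound, and finite Wick sums. We replace this sufficient condition by a necessary and sufficient one. It needs neither the Hecke relation nor finite Wick sums, and it needs no norm hypothesis when $\max\operatorname{spec}T<1$. For Hecke parameter $0$ we determine all stationary states. For the mixed commutation relations, where the norm bound can fail, we characterise unique ergodicity by a recurrence condition and unique mixing by a Ramsey condition.

## 1. Introduction

### Setting

Let $H=\ell^2(\mathbb Z)$, with basis $(e_i)$ and shift $Ue_i=e_{i+1}$. Inner products are linear in the second variable, and $f^*=\langle f,\cdot\rangle$. For a bounded selfadjoint $T$ on $H\otimes H$, let $T_k$ act as $T$ on the factors $k,k+1$ of $H^{\otimes n}$. Put
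$$R_n=1+T_1+T_1T_2+\dots+T_1\cdots T_{n-1},\qquad P_0=1,\qquad P_n=(1\otimes P_{n-1})R_n .$$
We call $T$ a *twist* if
$$T_1T_2T_1=T_2T_1T_2,\qquad [T,U\otimes U]=0,\qquad P_n\ge0\ \text{ for all } n.$$
Given the braid relation, positivity is automatic if $\|T\|\le1$ [BS]. It is also automatic if $T$ is *Hecke*, that is, $T^2=(q-1)T+q$ with $q\ge-1$. In that case $P_n^2=[n]_q!\,P_n$, where $[n]_q!=\prod_{k=1}^n(1+q+\dots+q^{k-1})$ [B].

Let $\mathcal F_n$ be the Hausdorff completion of $H^{\otimes n}$ for the form $\langle\cdot,P_n\cdot\rangle$, and write $[\eta]$ for the class of $\eta$. The Fock space $\mathcal F=\bigoplus_n\mathcal F_n$ has vacuum vector $\Omega$ and vacuum state $\omega$. The creators are $a^\dagger(f)[\eta]=[f\otimes\eta]$, with adjoints $a(f)$, and $a_i=a(e_i)$. The *slices* of $T$ are the operators on $H$ given by
$$\Gamma_{f,g}h=(f^*\otimes1)T(g\otimes h),\qquad \Gamma_{ij}=\Gamma_{e_i,e_j}.$$
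On finite-particle vectors,
$$a_ia_j^\dagger=\delta_{ij}+\sum_{k,l}\langle e_k,\Gamma_{ij}e_l\rangle\,a_k^\dagger a_l. \tag{1}$$

When the $a_i$ are bounded, let $\mathfrak R$ be the unital C\*-algebra they generate. The unitary $\bigoplus_n U^{\otimes n}$ implements an automorphism $\alpha$ of $B(\mathcal F)$ with $\alpha(a_i)=a_{i+1}$. The system $(\mathfrak R,\alpha)$ is *uniquely ergodic* if $\omega$ is its only invariant state. It is *uniquely mixing* if $\varphi(\alpha^n x)\to\omega(x)$ as $n\to+\infty$, for all states $\varphi$ and all $x\in\mathfrak R$.

### Previous results

Consider the following conditions.

- **(W)** Each sum in (1) is finite.
- **(U)** $\sup_n\|R_n\|<\infty$.
- **(R)** For some $M$, we have $P_{n+1}\le M(1\otimes P_n)$ for all $n\geq 0$. Equivalently, $\sum_i a_i^\dagger a_i\le M$.

One always has $P_{n+1}\le\|R_{n+1}\|(1\otimes P_n)$ [CFL, proof of Lemma 4.1]. Hence (U) implies (R).

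The best general result I know of is the following.

> **[CFL, Theorem 4.3].** If $T$ is a Hecke twist satisfying (U) and (W), then $(\mathfrak R,\alpha)$ is uniquely mixing.

The other results I know concern particular models.

- Unique mixing holds for the $q$-commutation relations with $|q|<1$ [DF]. See [FM] for other Bogoliubov automorphisms.
- The invariant states form a segment in the monotone and Boolean cases [CFL, Theorem 5.12 and §7], and in the weakly monotone case [CDRW, Theorem 2.10].
- On the related truncated $t$-free Fock spaces they form finite-dimensional simplices [CDR].

### New results

Let $\beta$ be an automorphism of a unital C\*-algebra. Call a positive element $x$

- *e-null* if $\big\|\frac1N\sum_{n=1}^N\beta^n(x)\big\|\to0$;
- *m-null* if $\varphi(\beta^n x)\to0$ as $n\to+\infty$ for every state $\varphi$.

On $B(H)$ we use $\beta=\operatorname{Ad}U$, and non-normal states are included.

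For $f\in H$ and $\xi\in H^{\otimes m}$, $m\ge1$, define $G_{f,\xi}:H\to H^{\otimes m}$ by
$$G_{f,\xi}h=(f^*\otimes1)\,T_1\cdots T_m(\xi\otimes h).$$
For $i\in\mathbb Z$ and $u\in\mathbb Z^m$, put $e_u=e_{u_1}\otimes\dots\otimes e_{u_m}$ and
$$K_{i,u}=G_{e_i,e_u}^*P_m\,G_{e_i,e_u}\in B(H).$$
For $m=1$ this is $\Gamma_{ij}^*\Gamma_{ij}$.

**Theorem A.** *Let $T$ be a twist.*

1. *Assume (R). Then $(\mathfrak R,\alpha)$ is uniquely mixing if and only if every $K_{i,u}$ is m-null. It is uniquely ergodic if and only if every $K_{i,u}$ is e-null. In particular, it is uniquely mixing if all $\Gamma_{ij}$ are compact.*
2. *Condition (R) holds whenever $\max\operatorname{spec}T<1$, and so for every Hecke twist with $q<1$. A Hecke twist with $q\ge1$ that satisfies (R) is never uniquely ergodic.*
3. *Assume instead (W) and that the $a_i$ are bounded. Then the system is uniquely mixing (respectively uniquely ergodic) if and only if $a_0^\dagger a_0$ is m-null (respectively e-null).*

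Under (W) the slices have finite rank, so part 1 contains [CFL, Theorem 4.3]. By part 2, the hypotheses of that theorem can hold only when $q<1$. Throughout that range, part 1 is an exact criterion with no further assumption.

The next theorem extends the monotone, Boolean and weakly monotone classifications to all Hecke twists with $q=0$.

**Theorem B.** *Let $T$ be a twist with $T^2=-T$, and let $\mathfrak C\subset B(H)$ be the C\*-algebra generated by its slices.*

1. *The invariant states of $\mathfrak R$ are affinely homeomorphic to the $\operatorname{Ad}U$-invariant positive functionals on $\mathfrak C$ of norm at most $1$. In Theorem A(1) it suffices to test the operators $\Gamma_{ij}^*\Gamma_{ij}$.*
2. *For $F\subset\mathbb Z$, let $T_F(e_i\otimes e_j)=-1_F(i-j)\,e_i\otimes e_j$. Its invariant states are affinely homeomorphic to the invariant probability measures of the subshift*
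$$X_F=\{\mathbf 0\}\cup\overline{\{1_{F+l}:l\in\mathbb Z\}}\subset\{0,1\}^{\mathbb Z}.$$
*Unique ergodicity holds exactly when $F$ has upper Banach density zero. The cone over any metrizable Choquet simplex occurs as the set of invariant states for some $F$.*

Finally, we solve both problems for a family in which (R) can fail. Let $\rho:\mathbb Z\to\mathbb C$ satisfy $\rho(-n)=\overline{\rho(n)}$, $|\rho|\le1$ and $\rho(0)<1$. The twist $T(e_i\otimes e_j)=\rho(i-j)\,e_j\otimes e_i$ gives the mixed commutation relations
$$a_ia_j^\dagger=\delta_{ij}+\rho(j-i)\,a_j^\dagger a_i. \tag{2}$$

**Theorem C.** *For the relations (2) the following hold.*

1. *The shift is uniquely ergodic if and only if*
$$\sum_{n\ge1}\big(1-|\rho(n)|\big)\,\mu(B\cap S^{-n}B)=\infty$$
*for every probability-preserving system $(X,\mu,S)$ and every measurable $B$ with $\mu(B)>0$.*
2. *The shift is uniquely mixing if and only if every infinite $I\subset\mathbb N$ contains an infinite $J$ with $\sup_{i\ne j\in J}|\rho(i-j)|<1$.*

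Section 6 gives uniquely mixing systems that violate (W), and others that violate (R). No criterion is claimed for twists that violate both.

## 2. Null elements

We treat the ergodic and mixing cases together, and write "null" for the relevant notion. In the ergodic case, a *limit state* is an invariant state. In the mixing case, it is a weak\* cluster point of a sequence $(\varphi\circ\beta^n)_{n\ge1}$, where $\varphi$ is any state. Thus $(\mathfrak R,\alpha)$ is uniquely ergodic, or uniquely mixing, exactly when $\omega$ is its only limit state.

**Lemma 1.**

(a) A positive element is null if and only if every limit state vanishes on it. Hence $0\le x\le y$ with $y$ null implies that $x$ is null. Also, $\{y:y^*y\text{ is null}\}$ is a closed left ideal.

(b) Equivariant positive maps preserve nullity. Nullity in an invariant unital subalgebra is the same as nullity in the ambient algebra.

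(c) Positive compact operators on $H$ are null.

*Proof.* (a) The mixing case is immediate, and invariant states vanish on e-null elements. If $x$ is not e-null, choose states $\varphi_N$ with $\frac1N\sum_{n=1}^N\varphi_N(\beta^nx)\ge\varepsilon>0$ along a subsequence. A cluster point of the states $\frac1N\sum_{n=1}^N\varphi_N\circ\beta^n$ is invariant and nonzero on $x$.

(b) This follows from the definitions and the extension of states.

(c) Every functional on the compact operators is given by a trace-class operator, and $U^nKU^{-n}\to0$ strongly for compact $K$. So $K$ is m-null. Every invariant state then vanishes on $K$, so $K$ is also e-null. ∎

## 3. Proof of Theorem A

We use two standard consequences of the braid relation. First, $P_n=\sum_{\pi\in S_n}T_\pi$, where $T_\pi$ is the product of the $T_k$ along a reduced word for $\pi$ [BS]. Decomposing $S_{m+n}$ into cosets of $S_m$ shows that $P_m\otimes1$ is a right factor of $P_{m+n}$. Hence
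$$P_m\xi=0\quad\Longrightarrow\quad[\xi\otimes\eta]=0\ \text{ for all }\eta. \tag{3}$$
Second, $T_{k+1}(T_1\cdots T_m)=(T_1\cdots T_m)T_k$ for $1\le k<m$. Hence
$$P_mG_{f,\xi}=G_{f,P_m\xi}. \tag{4}$$

### Part 1

**Step 1: a factorisation.** Iterating (R) shows that
$$C_m:H^{\otimes m}\otimes\mathcal F\to\mathcal F,\qquad \xi\otimes[\eta]\mapsto[\xi\otimes\eta],$$
satisfies $\|C_m\|^2\le M^m$. Put $a^\dagger(\xi)=C_m(\xi\otimes\cdot)$. This operator depends norm-continuously on $\xi\in H^{\otimes m}$, so it lies in $\mathfrak R$. For $m=0$ it is the scalar $\xi$.

Let $V=C_1^*:\mathcal F\to H\otimes\mathcal F$. It kills $\Omega$. On $\mathcal F_n$ it is induced by $R_n$, because $P_n=(1\otimes P_{n-1})R_n$. Moreover $a(f)=(f^*\otimes1)V$. The map
$$\Lambda:B(H)\to B(\mathcal F),\qquad \Lambda(X)=V^*(X\otimes1)V,$$
is positive and equivariant. By Lemma 1, $a^\dagger(f)a(f)=\Lambda(ff^*)$ is null for every $f$.

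For $\xi\in H^{\otimes m}$, $m\geq1$, set $\partial_f\xi=(f^*\otimes1)R_m\xi$. The identity
$$R_{m+n}=R_m\otimes1+T_1\cdots T_m\,(1^{\otimes m}\otimes R_n)\qquad(n\ge1)$$
gives
$$Y_{f,\xi}:=a(f)a^\dagger(\xi)-a^\dagger(\partial_f\xi)=C_m(G_{f,\xi}\otimes1)V. \tag{5}$$
Both sides kill $\Omega$, and $Y_{f,\xi}\in\mathfrak R$.

**Step 2: necessity.** Suppose that $\omega$ is the only limit state, and let $Y=Y_{e_i,e_u}$. Since $Y\Omega=0$, the element $Y^*Y$ is null. By (5), its compression to $\mathcal F_1=H$ is $K_{i,u}$. Compression is positive and equivariant, so $K_{i,u}$ is null.

**Step 3: sufficiency.** Suppose that all $K_{i,u}$ are null. Fix $i$ and $m\ge1$. By Lemma 1(a),
$$\mathcal N=\{\xi\in H^{\otimes m}:Y_{e_i,\xi}^*Y_{e_i,\xi}\text{ is null}\}$$
is a closed subspace. For $\xi=P_me_u$, equations (4) and (5) give
$$Y_{e_i,\xi}^*Y_{e_i,\xi}\le M^m\Lambda\big(G_{e_i,e_u}^*P_m^2G_{e_i,e_u}\big)\le M^m\|P_m\|\,\Lambda(K_{i,u}).$$
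Thus $\mathcal N$ contains the closure of the range of $P_m$.

If $\xi\in\ker P_m$, then $[\partial_{e_i}\xi]=a_i[\xi]=0$. By (3), both $a^\dagger(\xi)$ and $a^\dagger(\partial_{e_i}\xi)$ vanish, so $Y_{e_i,\xi}=0$. Since $P_m$ is selfadjoint, we conclude that $\mathcal N=H^{\otimes m}$.

Let $\psi$ be a limit state of $\mathfrak R$, with GNS representation $\pi$ and cyclic vector $v$. We have shown that $\pi(a_i)v=0$ and $\pi(Y_{e_i,\xi})v=0$. Therefore
$$\pi(a_i)\pi(a^\dagger(\xi))v=\pi(a^\dagger(\partial_{e_i}\xi))v,\qquad \pi(a_i^\dagger)\pi(a^\dagger(\xi))v=\pi(a^\dagger(e_i\otimes\xi))v.$$
By induction, every word $x$ in the $a_i,a_i^\dagger$ satisfies $\pi(x)v=\pi(a^\dagger(\xi_x))v$ for a homogeneous tensor $\xi_x$ that does not depend on $\psi$.

If $\xi_x$ is a scalar, then $\psi(x)=\xi_x$. Otherwise $\psi(x)=0$, since $\pi(a^\dagger(\xi_x))^*v=0$. So all limit states coincide, and $\omega$ is one of them.

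**Step 4: compact slices.** If all $\Gamma_{ij}$ are compact, then so are all $G_{f,g}=\Gamma_{f,g}$, by norm continuity. For $\xi\in H^{\otimes m}$,
$$G_{f,g\otimes\xi}h=(\Gamma_{f,g}\otimes1)\,T_1\cdots T_m(\xi\otimes h).$$
Replacing $\Gamma_{f,g}$ by a rank-one operator $f_1f_2^*$ turns this map into $h\mapsto f_1\otimes G_{f_2,\xi}h$. Induction on $m$ and finite-rank approximation show that every $G_{f,e_u}$ is compact. Hence every $K_{i,u}$ is compact, and Lemma 1(c) applies.

### Part 2

Suppose $T\le\theta$ with $0\le\theta<1$, and put $M=(1-\theta)^{-1}$. We use a norm recursion of a kind familiar for Wick algebras; compare [JSW].

Clearly $P_1\le M(1\otimes P_0)$. Assume that $P_n\le M(1\otimes P_{n-1})$. The creation map $H\otimes\mathcal F_{n-1}\to\mathcal F_n$ and its adjoint have the same norm, so
$$R_n^*(1\otimes P_{n-1})R_n\le MP_n .$$
Using $R_{n+1}=1+T_1(1\otimes R_n)$ and $P_n=R_n^*(1\otimes P_{n-1})$, we obtain
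$$P_{n+1}=1\otimes P_n+(1\otimes R_n)^*(T\otimes P_{n-1})(1\otimes R_n)\le(1+\theta M)(1\otimes P_n).$$
Since $1+\theta M=M$, this proves (R). A Hecke operator has spectrum in $\{-1,q\}$, so the case $q<1$ is covered.

Now let $T$ be Hecke with $q\ge1$, and assume (R). Then $\|P_n\|\le M^n$. On the other hand, $P_n\neq0$ forces $\|P_n\|=[n]_q!\ge n!$. So there is a largest $d$ with $\mathcal F_d\ne0$. Every $a_na_n^\dagger$ vanishes on $\mathcal F_d$. Averaging a vector state from $\mathcal F_d$ gives an invariant state that vanishes on $a_0a_0^\dagger$, whereas $\omega(a_0a_0^\dagger)=1$.

### Part 3

Necessity follows from $\omega(a_0^\dagger a_0)=0$. Conversely, if $a_0^\dagger a_0$ is null, then so are all $a_i^\dagger a_i$. By Cauchy–Schwarz, every limit state vanishes on each word that begins with a creator or ends with an annihilator. Under (W), relation (1) shows that these words and $1$ span a dense subspace of $\mathfrak R$. Hence every limit state equals $\omega$. ∎

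## 4. Proof of Theorem B

The argument combines the slicing of commuting projections, as in [BV], with the usual spanning set of Toeplitz–Cuntz–Krieger algebras, as in [EL].

**Part 1.** Condition (R) holds by Theorem A(2). The operator $Q=-T$ is a projection. Put $Z=Q_1Q_2Q_1=Q_2Q_1Q_2$. Then $Q_kZ=ZQ_k=Z=Z^2$ for $k=1,2$, so
$$(Q_1Q_2-Z)^*(Q_1Q_2-Z)=0.$$
Thus $Q_1Q_2$ is selfadjoint, and $T_1T_2=T_2T_1$. Slicing this identity in the first tensor factor shows that $X\otimes1$ commutes with $T$ for every $X\in\mathfrak C$.

Since $P_2T=0$, (3) gives $[T_1\zeta]=0$ for all $\zeta$. Consequently, for $X\in\mathfrak C$ and $\eta\in H^{\otimes n}$, $n\ge1$,
$$\Lambda(X)[\eta]=[(X\otimes1)R_n\eta]=[(X\otimes1)\eta].$$
Hence $\Lambda$ is an injective \*-homomorphism on $\mathfrak C$. As $\Lambda(X)\Omega=0$, the algebra $\mathfrak D=\mathbb C1+\Lambda(\mathfrak C)$ is $\mathfrak C$ with a new unit adjoined. The last formula, and (5) with $m=1$, give
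$$\Lambda(X)a^\dagger(g)=a^\dagger(Xg),\qquad a(f)a^\dagger(g)=\langle f,g\rangle+\Lambda(\Gamma_{f,g}).$$
It follows that $\mathfrak D\subset\mathfrak R$, and that the elements
$$a^\dagger(g_1)\cdots a^\dagger(g_r)\,d\,a(f_1)\cdots a(f_s),\qquad d\in\mathfrak D,$$
span a dense \*-subalgebra of $\mathfrak R$.

Every limit state vanishes on those elements with $r+s>0$, because each $a^\dagger(f)a(f)$ is null. So a limit state is determined by its restriction to $\mathfrak D$. Conversely, every invariant state of $\mathfrak D$ has an invariant extension to $\mathfrak R$, obtained by extending and averaging.

Restriction is therefore a continuous affine bijection between the two compact sets of invariant states. States of $\mathfrak D$ correspond to positive functionals on $\mathfrak C$ of norm at most $1$, which gives the first claim.

Suppose all $\Gamma_{ij}^*\Gamma_{ij}$ are null. By Cauchy–Schwarz, every limit state vanishes on all nonempty products of the $\Lambda(\Gamma_{ij})$. Since $\Gamma_{ij}^*=\Gamma_{ji}$, it vanishes on $\Lambda(\mathfrak C)$, and so it equals $\omega$.

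**Part 2.** The operator $-T_F$ is a shift-invariant diagonal projection, so $T_F$ is a twist with $T_F^2=-T_F$. Its slices are $\Gamma_{ij}=-\delta_{ij}\chi_i$, where $\chi_ie_l=1_F(i-l)e_l$.

The algebra $\mathfrak D$ is generated by $1$ and the commuting projections $\Lambda(\chi_i)$, and it acts faithfully on $\mathbb C\Omega\oplus H$. The joint eigenvalue of these projections is $\mathbf0$ at $\Omega$ and $1_{F+l}$ at $e_l$. Thus $\mathfrak D\cong C(X_F)$ equivariantly, and part 1 identifies the invariant states. Moreover,
$$\Big\|\frac1N\sum_{n=1}^N\chi_n\Big\|=\sup_l\frac{|F\cap[l+1,l+N]|}{N},$$
which gives the density criterion.

By Downarowicz's theorem [D], every metrizable Choquet simplex $\Delta$ is the simplex of invariant measures of a minimal subshift $X\subset\{0,1\}^{\mathbb Z}$. We may assume $\mathbf0\notin X$, exchanging the symbols if $X=\{\mathbf 0\}$. Choose $F$ with $1_F\in X$. Then $X_F=X\sqcup\{\mathbf0\}$, and its invariant measures form the cone over $\Delta$. ∎

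The monotone, weakly monotone and Boolean cases are $F=\{n\ge0\}$, $F=\{n<0\}$ and $F=\mathbb Z$. In each case the only ergodic measures are the point masses at the two constant sequences. This recovers the three known segments.

## 5. Proof of Theorem C

Relation (2) with $i=j$ and induction on the particle number give
$$\|a_i\|^2\le b:=\big(1-\max(\rho(0),0)\big)^{-1}.$$
Thus Theorem A(3) applies. Put $r_{ij}=|\rho(i-j)|$ and $w(n)=1-|\rho(n)|$. For finite sets $A,E\subset\mathbb Z$, define
$$\mathcal E(A)=\sum_{i<j,\ i,j\in A}w(j-i),\qquad \operatorname{cap}(E)=\max_{A\subset E}\big(|A|-\mathcal E(A)\big).$$

**Proposition 2.** *For every finite $E\subset\mathbb Z$,*
$$\tfrac12\operatorname{cap}(E)\le\Big\|\sum_{i\in E}a_i^\dagger a_i\Big\|\le4b\operatorname{cap}(E).$$

When the $r_{ij}$ lie in $\{0,1\}$, $\operatorname{cap}(E)$ is a clique number. Clique-number bounds for coefficients in $\{0,1\}$ are due to [OTY]; see also [CM, BKNPW]. Here we need a two-sided estimate for arbitrary coefficients.

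*Proof. Lower bound.* If $i_1,\dots,i_m$ are distinct, then $v=[e_{i_1}\otimes\dots\otimes e_{i_m}]$ is a unit vector. By (2),
$$\|a_{i_k}v\|^2=\prod_{l<k}r_{i_li_k}^2\ge1-2\sum_{l<k}w(i_k-i_l). \tag{6}$$
So the norm in question is at least $|A'|-2\mathcal E(A')$ for every $A'\subset E$. Given $A\subset E$, form $A'$ by keeping each point of $A$ independently with probability $1/2$. The expectation of $|A'|-2\mathcal E(A')$ is $\frac12(|A|-\mathcal E(A))$.

*Upper bound.* For finitely supported $c:\mathbb Z\to[0,\infty)$, put
$$\Phi(c)=\Big\|\sum_ic_ia_i^\dagger a_i\Big\|,\qquad \kappa(c)=\max\sum_kc_{i_k}\prod_{l<k}r_{i_li_k}.$$
The maximum is over finite, possibly empty, sequences of distinct points of $\operatorname{supp}c$.

We first show that $\Phi(c)\le b\,\kappa(c)$. Define $c^{(i)}$ by $c^{(i)}_i=0$ and $c^{(i)}_j=r_{ij}c_j$ for $j\ne i$. For vectors $\xi_i\in\mathcal F$, $i\in\operatorname{supp}c$, relation (2) gives
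$$\begin{aligned}\Big\|\sum_i\sqrt{c_i}\,a_i^\dagger\xi_i\Big\|^2
&\le b\sum_ic_i\|\xi_i\|^2+\sum_{i\ne j}r_{ij}\sqrt{c_ic_j}\,\|a_j\xi_i\|\,\|a_i\xi_j\|\\
&\le b\sum_ic_i\|\xi_i\|^2+\sum_i\sum_{j\ne i}r_{ij}c_j\|a_j\xi_i\|^2\\
&\le\sum_i\big(bc_i+\Phi(c^{(i)})\big)\|\xi_i\|^2 .\end{aligned}$$
The second line uses $2xy\le x^2+y^2$ and $r_{ij}=r_{ji}$. Since $\Phi(c)$ is the squared norm of the row $(\sqrt{c_i}\,a_i^\dagger)_i$, we get
$$\Phi(c)\le\max_{i\in\operatorname{supp}c}\big(bc_i+\Phi(c^{(i)})\big).$$
Placing $i$ in front of an optimal sequence for $c^{(i)}$ shows that $c_i+\kappa(c^{(i)})\le\kappa(c)$. Induction on $|\operatorname{supp}c|$ now gives $\Phi(c)\le b\,\kappa(c)$.

It remains to show that $\kappa:=\kappa(1_E)\le4\operatorname{cap}(E)$. Take an optimal sequence $i_1,\dots,i_m$ and put $p_k=\prod_{l<k}r_{i_li_k}$, so that $\kappa=\sum_k p_k$.

Deleting $i_l$ from the sequence removes the term $p_l$. It also increases each later term $p_k$ by at least $w(i_k-i_l)p_k$. Optimality therefore gives
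$$\sum_{k>l}w(i_k-i_l)\,p_k\le p_l\le1,\qquad\text{and hence}\qquad\sum_{l<k}w(i_k-i_l)\,p_lp_k\le\kappa .$$
Let $A$ contain each $i_k$ independently with probability $p_k/2$. The expectation of $|A|-\mathcal E(A)$ is at least $\kappa/2-\kappa/4=\kappa/4$. ∎

### Unique ergodicity

By Theorem A(3) and Proposition 2, unique ergodicity is equivalent to
$$\operatorname{cap}(\{1,\dots,N\})=o(N). \tag{7}$$

Suppose some system and set satisfy $\delta=\mu(B)>0$ and $\sigma=\sum_{n\ge1}w(n)\mu(B\cap S^{-n}B)<\infty$. Choose $x$ according to $\mu$. Form $A$ by keeping each $n\in[1,N]$ with $S^nx\in B$ independently with probability $t$. Then
$$\mathbb E\big(|A|-\mathcal E(A)\big)\ge N(t\delta-t^2\sigma).$$
Taking a small fixed $t>0$ shows that (7) fails.

Conversely, suppose (7) fails. For some $\delta>0$ and infinitely many $N$, there is $A_N\subset[1,N]$ with $|A_N|\ge\delta N$ and $\mathcal E(A_N)\le N$. We use Furstenberg's correspondence construction [F]. On $\{0,1\}^{\mathbb Z}$, let $(Sx)_i=x_{i+1}$ and $B=\{x:x_0=1\}$. Let $\mu_N$ be the average of the point masses at $S^k1_{A_N}$, $1\le k\le N$. Then
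$$\mu_N(B)\ge\delta,\qquad\sum_{n\ge1}w(n)\,\mu_N(B\cap S^{-n}B)=\frac{\mathcal E(A_N)}N\le1.$$
Any weak\* limit point $\mu$ is $S$-invariant. The sets involved are clopen, so $\mu(B)\ge\delta$. By Fatou's lemma, the series for $\mu$ is at most $1$. This proves part 1.

### Unique mixing

By Theorem A(3), we must decide when $\varphi(a_n^\dagger a_n)\to0$ for every state $\varphi$.

Assume the condition in part 2. Suppose $\varphi(a_n^\dagger a_n)\ge\eta>0$ on an infinite set $I\subset\mathbb N$. Choose an infinite $J\subset I$ and $\varepsilon>0$ with $w(j-i)\ge\varepsilon$ for distinct $i,j\in J$. For every finite $E\subset J$, Proposition 2 gives
$$\eta|E|\le4b\max_{m\ge0}\Big(m-\varepsilon\binom m2\Big).$$
The right side is finite and independent of $E$, which is a contradiction.

Conversely, suppose that an infinite $I\subset\mathbb N$ contains no such $J$. A diagonal argument gives $n_1<n_2<\cdots$ in $I$ such that $\ell(i)=\lim_kw(n_k-i)$ exists for every $i\in\mathbb Z$.

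We claim that $\ell(n_k)\to0$. Otherwise $\ell(n_k)>\varepsilon$ for some $\varepsilon>0$ and infinitely many $k$. Choosing such terms successively, each sufficiently far out, would give an infinite $J\subset I$ with $w(j-i)>\varepsilon$ for all distinct $i,j\in J$.

We can therefore choose a subsequence $i_1<i_2<\cdots$ inductively so that
$$\ell(i_l)<2^{-l-2}\qquad\text{and}\qquad w(i_k-i_l)<2^{-l-2}\quad(l<k).$$
By (6), the unit vectors $v_m=[e_{i_1}\otimes\dots\otimes e_{i_m}]$ satisfy $\|a_{i_k}v_m\|^2\ge\frac12$ for $k\le m$. A cluster point $\varphi$ of their vector states has $\varphi(a_{i_k}^\dagger a_{i_k})\ge\frac12$ for every $k$. So the system is not uniquely mixing. ∎

## 6. Examples

**Example 1: unique mixing in one direction only.** Take $T_F$ with $F=\{-n^2:n\ge1\}$. This is a Hecke twist with noncompact slices, so (W) fails.

Every $x\in X_F$ is a translate of $1_F$ or has at most one nonzero coordinate. Hence $x_n\to0$ as $n\to+\infty$. By dominated convergence the $\chi_i$ are m-null, so $\alpha$ is uniquely mixing by Theorem B.

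However, $\langle e_0,\Lambda(\chi_{-n^2})e_0\rangle=1$ for all $n\geq1$, while $\omega(\Lambda(\chi_0))=0$. So $\alpha^{-1}$ is not uniquely mixing. Under the hypotheses of [CFL], both $\alpha$ and $\alpha^{-1}$ are uniquely mixing.

**Example 2: unique mixing without (R).** Let $L=\{k\cdot m!:1\le k\le m\}$. Put $\rho(n)=1$ if $|n|\in L$, and $\rho(n)=0$ otherwise. The set $\{0,m!,\dots,m\cdot m!\}$ has capacity $m+1$. So (R), and hence (U), fails by Proposition 2.

The gaps of $L$ tend to infinity, so no infinite subset of $\mathbb N$ has all its positive differences in $L$. By Ramsey's theorem, every infinite $I\subset\mathbb N$ contains an infinite set with no difference in $L$. Theorem C gives unique mixing.

**Example 3: a sharp threshold.** Let $\rho(n)=1-(1+|n|)^{-s}$ with $s>0$. By Theorem C(2), the system is never uniquely mixing. It is uniquely ergodic exactly when $s\le1$.

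Indeed, for $s>1$ the series in Theorem C(1) converges. For $s\le1$, the mean ergodic theorem shows that the Cesàro means of $\mu(B\cap S^{-n}B)$ converge to a limit at least $\mu(B)^2$. The sums over large dyadic blocks of the series are then bounded below, so it diverges.

**Example 4: sets of recurrence.** For a set $L$ of positive integers, put $\rho(n)=0$ if $|n|\in L\cup\{0\}$, and $\rho(n)=1$ otherwise. Deleting one point from each pair with difference in $L$ shows that $\operatorname{cap}(E)$ is the largest size of a subset of $E$ with no difference in $L$.

By (7), unique ergodicity holds exactly when $L$ is intersective, that is, a set of recurrence. When $L$ is the set of squares, unique ergodicity is equivalent to the Furstenberg–Sárközy theorem [F, S].

**Example 5: words of length one do not suffice in Theorem A.** For even $g$, let $s(g)=1$ if $g$ is a square, and $s(g)=g^2+1$ otherwise. Define
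$$T(e_i\otimes e_{i+g})=\tfrac14\sum_\pm e_{i\pm s(g)}\otimes e_{i+g\pm s(g)}\quad(g\text{ even}),$$
and $T(e_i\otimes e_{i+g})=0$ for odd $g$. This operator is selfadjoint and shift-invariant, and $\|T\|\le\frac12$.

On three tensor factors, $T_1$ requires the first gap to be even and changes the parity of the second. The same holds for $T_2$ with the gaps exchanged. Hence $T_1T_2T_1=0=T_2T_1T_2$, and $T$ is a twist satisfying (R).

Each $\Gamma_{ij}^*\Gamma_{ij}$ is diagonal and supported on a translate of a level set of $s$. These sets have upper Banach density zero, so all $\Gamma_{ij}^*\Gamma_{ij}$ are e-null.

On the other hand, let $g$ be even and not a square. The coefficient of $e_{g^2+2}\otimes e_{g^2+g+1}$ in $G_{e_2,\,e_1\otimes e_0}e_g$ is at least $1/16$. Since $P_2\ge\frac12$, we get $\langle e_g,K_{2,(1,0)}e_g\rangle\ge2^{-9}$ on a set of $g$ of density $\frac12$. Thus $K_{2,(1,0)}$ is not e-null, and the system is not uniquely ergodic.

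## References

- [B] M. Bożejko, *Deformed Fock spaces, Hecke operators and monotone Fock space of Muraki*, Demonstratio Math. 45 (2012).
- [BKNPW] A. S. Bandeira, D. Kunisky, P. Nizić-Nikolac, L. Pesenti, R. Wang, *Matrix concentration and equivalent operators on Fock spaces*, arXiv:2610.01982.
- [BS] M. Bożejko, R. Speicher, *Completely positive maps on Coxeter groups, deformed commutation relations, and operator spaces*, Math. Ann. 300 (1994).
- [BV] S. Bravyi, M. Vyalyi, *Commutative version of the local Hamiltonian problem and common eigenspace problem*, Quantum Inf. Comput. 5 (2005).
- [CDR] V. Crismale, S. Del Vecchio, S. Rossi, *On truncated t-free Fock spaces: spectrum of position operators and shift-invariant states*, arXiv:2208.00989.
- [CDRW] V. Crismale, S. Del Vecchio, S. Rossi, J. Wysoczański, *Weakly-monotone C\*-algebras as Exel–Laca algebras*, arXiv:2402.08435.
- [CFL] V. Crismale, F. Fidaleo, Y. G. Lu, *Ergodic theorems in quantum probability: an application to monotone stochastic processes*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 17 (2017), 113–141. Numbering follows arXiv:1505.04688.
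- [CM] B. Collins, A. Miyagawa, *Operator-valued Khintchine inequality for ε-free semicircles*, arXiv:2503.10558.
- [D] T. Downarowicz, *The Choquet simplex of invariant measures for minimal flows*, Israel J. Math. 74 (1991).
- [DF] K. Dykema, F. Fidaleo, *Unique mixing of the shift on the C\*-algebras generated by the q-canonical commutation relations*, arXiv:0806.2033.
- [EL] R. Exel, M. Laca, *Cuntz–Krieger algebras for infinite matrices*, J. Reine Angew. Math. 512 (1999).
- [F] H. Furstenberg, *Ergodic behavior of diagonal measures and a theorem of Szemerédi on arithmetic progressions*, J. Analyse Math. 31 (1977).
- [FM] F. Fidaleo, F. Mukhamedov, *Ergodic properties of Bogoliubov automorphisms in free probability*, arXiv:0905.3026.
- [JSW] P. E. T. Jørgensen, L. M. Schmitt, R. F. Werner, *Positive representations of general commutation relations allowing Wick ordering*, J. Funct. Anal. 134 (1995).
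- [OTY] P. Oliveira Santos, R. Tripathi, P. Youssef, *Khintchine inequalities, trace monoids and Turán-type problems*, arXiv:2506.02517.
- [S] A. Sárközy, *On difference sets of sequences of integers I*, Acta Math. Acad. Sci. Hungar. 31 (1978).
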